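\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}

\begin{document}

\title[Degeneration of moduli spaces on a supersingular K3 surface]
{Degeneration of the moduli space of stable sheaves on a supersingular K3 surface}
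\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $n\geq 2$. Consider the smooth projective moduli
spaces of dimension $2n$ of stable sheaves on supersingular K3 surfaces over
fields of Laurent series of characteristic $p$. We prove that all of them have
potential good reduction if and only if $p^2$ does not divide $n-1$. When $p^2$
divides $n-1$, we construct one which is not even birational to a variety with
potential good reduction. Thus the theorem of Rudakov and Shafarevich that
supersingular K3 surfaces do not degenerate fails for symplectic varieties of
higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Rudakov and Shafarevich showed in \cite{RS} that supersingular K3 surfaces do
not degenerate: over a field of Laurent series of characteristic $p\geq5$, such
a surface acquires good reduction after a finite extension. (For $p=3$ see
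\cite{BL}.) This theorem is a basic ingredient of Ogus's description of their
moduli by crystalline periods \cite{Ogus2}. In higher dimension, the basic
supersingular symplectic varieties are the smooth projective moduli spaces
$M_H(v)$ of stable sheaves on a supersingular K3 surface. Their cycles and
motives are studied in \cite{FL} and \cite{FHL}, and Yang \cite{Yang} extended
the crystalline Torelli theorem to varieties of $K3^{[n]}$-type for $p>n+1$. As
far as we know, it has remained open whether supersingular symplectic varieties
can degenerate.

We will show that they can, and we will determine the dimensions in which this
happens for the spaces $M_H(v)$. In odd characteristic $p$, all these spaces of
dimension $2n\geq4$ have potential good reduction if and only if $p^2\nmid n-1$
(Theorem \ref{main}). The negative half excludes every smooth proper algebraic
space as a model, for every variety birational to $M_H(v)$. The positive half is
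a short consequence of the theory for surfaces. It concerns moduli spaces of
untwisted sheaves, and we do not claim it for other varieties of
$K3^{[n]}$-type.

The degeneration occurs when a primitive Mukai vector becomes divisible by $p$
on the special fiber. There is nothing similar over $\mathbf{C}$. There the
moduli spaces with Mukai vector $pw$, $w^2>0$, have no smoothing
(\cite{KLS}, \cite{Namikawa}), and a projective degeneration of hyperk\"ahler
manifolds with finite monodromy on $H^2$ has a smooth filling, up to base change
and birational modification \cite{KLSV}. Isotropic classes which become
divisible by $p$ occur on the twistor lines of Bragg and Lieblich \cite{BL}. In
that case the moduli space is a K3 surface and does have potential good
reduction, although the relative moduli space is not a smooth model. So the
difficulty is to exclude smooth models which have no modular meaning.

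For this we will use the Brauer class which obstructs the existence of a
universal sheaf. The obstruction to deforming a stable sheaf is killed by the
trace map, as in \cite{Mukai} and \cite{Inaba}. For a semistable sheaf the
traceless part of the obstruction remains, and in section 2 we estimate the jets
of the equations which it defines. This bounds the volume of the moduli space
over a local field (Proposition \ref{volume}). In section 3 we deduce that the
Brauer class would extend to any smooth model, and we construct a point at which
it does not vanish. The comparison of models by volumes goes back to Batyrev
\cite{Batyrev}, and the values of this Brauer class at points over local fields
are used in \cite{GWZ} and \cite{COW}. Jets of the same quadratic equations were
studied in characteristic zero in \cite{AA} and \cite{Budur}, and the way we
count them follows Wyss \cite{Wyss}. We need the estimate when $p$ divides the
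size of the matrices, and we prove it directly (Lemma \ref{matrix}).

\section{Obstruction classes and jets of the Quot scheme}

Throughout, $p$ is an odd prime, $\kappa$ is a perfect field of characteristic
$p$, $O=\kappa[[t]]$ and $F=\kappa((t))$. A finite extension of $F$ is again of
this form.

Let $X\to\Spec O$ be a smooth projective family of K3 surfaces, with geometric
generic fiber $X_\eta$ and geometric special fiber $X_0$. The Mukai vector of a
sheaf $E$ on a fiber is
$v(E)=(\operatorname{rk}E,c_1(E),\chi(E)-\operatorname{rk}E)$. We fix
\[
 v=(r,L,s),\qquad L\in\Pic X,\qquad v^2=L^2-2rs=2n-2>0,
\]
and we always assume either that $r>0$, or that $r=0$, $L$ is effective and
$s\neq0$. Stability means Gieseker stability with respect to a relatively ample
class $H$. We call $H$ \emph{general} if, on $X_\eta$ and on $X_0$, the stable
factors of every semistable sheaf with Mukai vector $v$ have Mukai vectors in
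$\QQ v$. On each of the two surfaces this holds outside a locally finite set of
walls in the ample cone, and stability is constant on the chambers
(\cite[4.C]{HL}, \cite[1.4]{Yoshioka1}).

Take $l\gg0$ and let $h$ be the value at $l$ of the Hilbert polynomial given by
$v$. Let $Q$ be the open subscheme of the relative Quot scheme which
parametrizes the quotients $\cO(-lH)^{\oplus h}\to E$ such that $E$ is
semistable, $v(E)=v$, and the induced map to $H^0(E(lH))$ is bijective. The
group $G=\mathrm{PGL}_h$ acts on $Q$. By \cite[Theorem 4.1]{Langer}, the
quotient $M=M_H(v)$ is projective over $O$, and $Q$ is a $G$-torsor over the
stable locus $M^s$. Let
\[
 \beta\in\Br(M^s)
\]
be the class of this torsor. A point $y$ of $M^s$ with values in a field is
represented by a sheaf over that field if and only if $\beta(y)=0$. We put
$D=2n+h^2-1$ and fix an isomorphism $H^2(X,\cO_X)\cong O$.

\begin{proposition}\label{mukai}
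$M^s$ is smooth over $O$ of relative dimension $2n$, and
$(x,y)\mapsto\tr(x\circ y)$ is a nondegenerate alternating form on its relative
tangent bundle.
\end{proposition}

This is Mukai's theorem \cite{Mukai}; see \cite[Theorems 3.2 and 3.3]{Inaba} for
arbitrary characteristic and \cite{HT} for obstruction classes in families. We
recall the reason. For a stable sheaf $E$ the trace
$\Ext^2(E,E)\to H^2(\cO)$ is bijective by Serre duality. It sends the
obstruction class of $E$ to that of $\det E$, which vanishes because $L$ is
defined on $X$. We denote by $\mu$ the Pfaffian of the above form. It generates
$\omega_{M^s/O}$.

Next we treat the points of $Q$ which are not stable. We begin with an estimate
for matrices.

\begin{lemma}\label{matrix}
Put $R=\FF_q[t]/(t^N)$ and
\[
 S_m(N)=\sum_{\varphi\in\gl_m(R)/R}\bigl|[\varphi,\gl_m(R)]\bigr|^{-2}.
\]
Then $S_m(N)$ is bounded by a constant which depends only on $m$ and $N$.
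\end{lemma}

\begin{proof}
We use induction on $m$ and $N$, starting from $S_1(N)=S_m(0)=1$. The matrices
which are scalar modulo $t$ contribute $S_m(N-1)$.

For any other $\varphi$ we can make the entry $\varphi_{21}$ a unit by
conjugating with a permutation matrix, after first conjugating with some
$1+E_{ij}$ if $\varphi$ is diagonal modulo $t$. The number of matrices used for
this depends only on $m$. So it suffices to bound the sum over those $\varphi$
for which $\varphi_{21}$ is a unit. We normalize them by $\varphi_{11}=0$. There
are at most $q^{N(4m-5)}$ choices for the first two rows and columns. Fix one of
them, and let $\psi\in\gl_{m-2}(R)$ be the remaining block.

Conjugate $\varphi$ by $1-\sum_{i\geq3}(\varphi_{i1}/\varphi_{21})E_{i2}$ and
then by $1+\sum_{j\geq3}(\varphi_{2j}/\varphi_{21})E_{1j}$. This translates
$\psi$ by a fixed matrix, and afterwards $\varphi_{i1}=\varphi_{2j}=0$ for
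$i,j\geq3$. Let $\pi:\gl_m(R)\to R^{2m-2}$ take the entries $(i,1)$ for all $i$
and $(2,j)$ for $j\geq3$. The first column of $[\varphi,E_{i2}]$ is
$-\varphi_{21}$ times the $i$-th basis vector. For $j\geq3$ we have
$\pi([\varphi,E_{1j}])=\varphi_{21}\pi(E_{2j})$. Hence $\pi$ maps
$[\varphi,\gl_m(R)]$ onto $R^{2m-2}$. If $u$ is supported on the lower right
block, then $\pi([\varphi,u])=0$, and the lower right block of $[\varphi,u]$ is
$[\psi,u]$. Therefore
\[
 \bigl|[\varphi,\gl_m(R)]\bigr|\geq q^{N(2m-2)}\,\bigl|[\psi,\gl_{m-2}(R)]\bigr|.
\]
For $m=2$ our sum is at most $q^{3N-4N}\leq1$. For $m\geq3$ it is at most
\[
 q^{N(4m-5)}\,q^{-N(4m-4)}\,q^NS_{m-2}(N)=S_{m-2}(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{cone}
Assume that $H$ is general. Let $E$ be a polystable sheaf on $X_0$ with
$v(E)=v$, and let $Z\subset\Ext^1(E,E)$ be the subscheme defined by
$x\circ x=0$. Then the scheme of $\bar\kappa[t]/(t^N)$-valued points of $Z$ has
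dimension at most
\[
 N\bigl(\dim\Ext^1(E,E)-\dim\End(E)+1\bigr).
\]
\end{lemma}

\begin{proof}
Write $E=\bigoplus_{i=1}^kE_i\otimes V_i$ with the $E_i$ stable and distinct.
Each $v(E_i)$ is a positive multiple of $v$. So $\Ext^1(E_i,E_i)$ has dimension
$2g_i=v(E_i)^2+2\geq4$, and $\Ext^1(E_i,E_j)$ has dimension
$a_{ij}=\langle v(E_i),v(E_j)\rangle\geq1$ for $i\neq j$. Choose symplectic
bases of the former spaces, and dual bases of $\Ext^1(E_i,E_j)$ and
$\Ext^1(E_j,E_i)$. Then
\[
 \Ext^1(E,E)=W\oplus W^\vee,\qquad
 W=\bigoplus_i\End(V_i)^{\oplus g_i}\oplus
 \bigoplus_{i<j}\Hom(V_i,V_j)^{\oplus a_{ij}}.
\]
Let $\mathfrak g$ be the quotient of $\End(E)=\bigoplus\End(V_i)$ by the
scalars. It acts on $W$ by commutators. For $x=(u,u')$ we have
$\tr(\varphi\circ x\circ x)=\langle\varphi u,u'\rangle$, with a suitable choice
of signs in the bases. By Serre duality these are the equations of $Z$. In
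particular $Z$ is defined over $\FF_p$.

Now take points with values in $R=\FF_q[t]/(t^N)$. We have
\[
 |Z|=\sum_{u\in W}\frac{|W|}{|\mathfrak gu|}
 =\frac{|W|}{|\mathfrak g|}\,\bigl|\{(\varphi,u)\mid\varphi u=0\}\bigr|
 =\frac{|W|^2}{|\mathfrak g|}\sum_{\varphi\in\mathfrak g}|\varphi W|^{-1}.
\]
For $\varphi=(\varphi_i)$ let $c_i$ be the $(1,1)$ entry of $\varphi_i$, and
normalize $\varphi$ by $c_1=0$. If $u=E_{11}\in\Hom(V_1,V_j)$, then the $(1,1)$
entry of $\varphi_ju-u\varphi_1$ is $c_j$. Hence
\[
 |\varphi W|\geq\prod_i\bigl|[\varphi_i,\End(V_i)]\bigr|^2\prod_{j\geq2}|c_jR|.
\]
Since $\sum_{c\in R}|cR|^{-1}\leq N+1$, we obtain
\[
 \sum_{\varphi}|\varphi W|^{-1}\leq(N+1)^{k-1}\prod_iS_{\dim V_i}(N).
\]
This is bounded independently of $q$ by Lemma \ref{matrix}. The assertion
follows from the Lang--Weil estimate.
\end{proof}

Let $Q[N]$ be the Weil restriction of $Q\otimes O/(t^N)$ to $\kappa$.

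\begin{proposition}\label{jets}
If $H$ is general, then $\dim Q[N]\leq ND+\dim Q_\kappa$ for all $N\geq1$.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is algebraically closed. We will show that the fiber
of $Q[N]$ over any $x\in Q(\kappa)$ has dimension at most $ND$.

Write the complete local ring of $Q$ at $x$ as $\kappa[[t,z]]/(f_\alpha)$, where
$z$ is a finite set of variables. Substitute $z=\sum_{i=1}^{N-1}z^{(i)}t^i$ and
give $z^{(i)}$ the weight $i$. The fiber is defined by the coefficients of $t^j$
in the $f_\alpha$, for $j<N$. Such a coefficient has weight at most $j$, and its
part of weight $j$ is the corresponding coefficient for $f_\alpha(0,z)$. Passing
to the ideal of forms of highest weight does not change the dimension. So the
dimension of the fiber is at most that of the scheme $\Phi_x$ of
$\kappa[t]/(t^N)$-valued points of $Q_\kappa$ centered at $x$.

The $\Phi_x$ form a family of weighted cones over $Q_\kappa$. Thus $\dim\Phi_x$
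is upper semicontinuous in $x$, and it is $G$-invariant. The closure of every
orbit contains a polystable point, so we may assume that the sheaf $E$
corresponding to $x$ is polystable.

The complete local ring of $Q_\kappa$ at $x$ is a power series ring in
$h^2-\dim\End(E)$ variables over the versal deformation ring
$\kappa[[z_1,\dots,z_b]]/I$ of $E$, where $b=\dim\Ext^1(E,E)$ and
$I\subset(z)^2$. Resolve $E$ by a complex $(V^\bullet,d)$ of sums of
sufficiently negative line bundles. The universal first order deformation has
differential $d+\sum z_ie_i$, where the $e_i$ represent a basis of
$\Ext^1(E,E)$. The obstruction class at the next order is the square of this
map, that is, $\sum z_iz_j\,e_i\circ e_j\in\Ext^2(E,E)\otimes(z)^2/(z)^3$
(see \cite[section 2]{Inaba}). It vanishes modulo $I$. Hence every equation of
the scheme $Z$ of Lemma \ref{cone} is the quadratic term of an element of $I$.

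As $\Phi_x$ is a cone, its dimension equals that of its tangent cone at the
vertex. This tangent cone is contained in the scheme of
$\kappa[t]/(t^N)$-valued points of $Z\times\mathbf A^{h^2-\dim\End(E)}$. By
Lemma \ref{cone} and the equality $b=v^2+2\dim\End(E)$, we get
\[
 \dim\Phi_x\leq N\bigl(b-2\dim\End(E)+1+h^2\bigr)=ND.\qedhere
\]
\end{proof}

Assume now that $\kappa$ is finite. For a finite extension $\FF_q$ of $\kappa$
and $e\geq1$, put $F_{q,e}=\FF_q((t^{1/e}))$, with the absolute value
$|t^{1/e}|=q^{-1}$. A form of top degree on a smooth $F$-variety defines a
measure on its $F_{q,e}$-points, for which proper closed subvarieties have
measure zero. If $H$ is general and $v$ is primitive on $X_\eta$, then
$M_F=M_F^s$ is smooth and projective, and we use the measure defined by $\mu$.

\begin{proposition}\label{volume}
Assume that $\kappa$ is finite, $H$ is general and $v$ is primitive on $X_\eta$.
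For every $e\geq1$ there is a constant $C_e$ such that for all $q$
\[
 \vol\{y\in M(F_{q,e})\mid\beta(y)=0\}\leq C_e\,q^{\dim Q_\kappa}.
\]
\end{proposition}

The important point is that the exponent does not depend on $e$.

\begin{proof}
The base change to $\kappa[[t^{1/e}]]$ preserves the assumptions and does not
change $Q_\kappa$. So we may assume $e=1$. Put $A=\FF_q[[t]]$. The scheme $Q_F$
is a $G$-torsor over $M_F$, and so it is smooth of dimension $D$. Let $\mu_Q$ be
the product of $\mu$ with an invariant generator of the forms of top degree on
$G$ over $O$.

If $\beta(y)=0$, then $y$ is represented by a sheaf. By Langton's theorem, whose
proof by elementary modifications needs no extension of the field
(\cite[2.B]{HL}, \cite{Langer}), this sheaf has an $A$-flat extension with
semistable special fiber. So the fiber of $Q(A)$ over $y$ contains a
$G(A)$-orbit. The volume of $G(A)$ is $\prod_{i=2}^h(1-q^{-i})\geq1/2$. It is
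therefore enough to bound the volume of $Q(A)$ with respect to $\mu_Q$.

Let $x\in Q(A)$ correspond to $0\to\cK\to\cO(-lH)^{\oplus h}\to\cE\to0$, and put
$\Omega_x=x^*\Omega_{Q/O}$. Let $\tau(x)$ be the length of the torsion of
$\Omega_x$. For every $A$-module $P$ we have
$\Hom_A(\Omega_x,P)=\Hom(\cK,\cE\otimes P)$. Taking $P=A/(t^c)$ with $c\gg0$, we
see that $\tau(x)$ is the length of the torsion of
$\Ext^1(\cK,\cE)\cong\Ext^2(\cE,\cE)$. By Grothendieck duality
\[
 \mathbf R\!\Hom(\cE,\cE)\cong\mathbf R\!\Hom(\cE,\cE)^\vee[-2].
\]
So $\tau(x)$ is also the length of the torsion of $\Ext^1(\cE,\cE)$, and the
trace pairing on $\Ext^1(\cE,\cE)$ modulo torsion is perfect. The tangent
lattice $T_x=\Hom_A(\Omega_x,A)$ fits in an exact sequence
\[
 0\longrightarrow\gl_h(A)/A\longrightarrow T_x\longrightarrow
 \Ext^1(\cE,\cE)\longrightarrow0.
\]
It follows that $\mu_Q$ has absolute value $q^{\tau(x)}$ on a basis of $T_x$.
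Thus $|\mu_Q|=q^\tau\nu$, where $\nu$ is the canonical measure on $Q(A)$, which
gives volume one to the lattices $T_x$.

The $D$-th Fitting ideal of $\Omega_{Q/O}$ contains a power of $t$. So there is
an integer $c$, independent of $q$, with $\tau(x)<c$ for all $x$. Let $B_x$ be
the set of points of $Q(A)$ congruent to $x$ modulo $t^c$. Then $\tau$ is
constant on $B_x$. We claim that $\nu(B_x)\leq q^{-cD}$. If two points $x',x''$
of $B_x$ agree modulo $t^j$ with $j\geq c$, their difference modulo $t^{2j}$ is a
homomorphism $\Omega_{x'}\to(t^j)/(t^{2j})$. It sends the torsion into
$(t^{j+1})$. Hence at most $q^D$ classes modulo $t^{j+1}$ of points of $B_x$ lie
over a given class modulo $t^j$. The claim follows, because $\nu(B_x)$ is the
limit of $q^{-jD}$ times the number of classes modulo $t^j$ of points of $B_x$
(see \cite[\S3]{Serre}; the proof applies to every local field).

On the other hand, the points of $Q(A/(t^{2c}))$ congruent to $x$ modulo $t^c$
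form a torsor under $\Hom_A(\Omega_x,A/(t^c))$, which has $q^{cD+\tau(x)}$
elements. Summing over the distinct sets $B_x$, we obtain
\[
 \vol Q(A)\leq\sum q^{\tau(x)-cD}\leq q^{-2cD}\,\bigl|Q[2c](\FF_q)\bigr|.
\]
By Proposition \ref{jets}, this is at most a constant times $q^{\dim Q_\kappa}$.
\end{proof}

\begin{remark}
The assumption $v^2>0$ enters through the inequality $g_i\geq2$, which gives the
exponent $2$ in Lemma \ref{matrix}. This is why the argument does not apply to
moduli spaces of dimension two.
\end{remark}

\section{Good reduction and degeneration}

A K3 surface is called supersingular if its geometric Picard number is $22$. Its
N\'eron--Severi lattice is then an even lattice of signature $(1,21)$ with
discriminant group $(\ZZ/p)^{2\sigma}$, where $1\leq\sigma\leq10$. We call any
such lattice a K3 lattice of Artin invariant $\sigma$. A smooth proper
$F$-scheme has \emph{potential good reduction} if, after a finite extension of
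$F$, it is the generic fiber of a smooth proper algebraic space over $O$. We
will use the following known results.

\begin{theorem}\label{ogus}
Let $\Lambda$ be a K3 lattice of Artin invariant $\sigma$.
\begin{enumerate}
\item The K3 surfaces with an isometric embedding of $\Lambda$ in their
N\'eron--Severi lattice are parametrized by a smooth algebraic space
$S_\Lambda$ of dimension $\sigma-1$ over $\FF_p$.
\item Let $X_F$ be a K3 surface over $F$ with geometric N\'eron--Severi lattice
$\Lambda$. Then there is a K3 lattice $\Lambda_0\supset\Lambda$ with the
following property. If $H\in\Lambda$ is ample and is orthogonal to no
$(-2)$-class of $\Lambda_0$, then, after a finite extension, $X_F$ has a smooth
projective model $X$ on which $H$ is relatively ample and for which
$\NS(X_0)=\Lambda_0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 2.7]{Ogus2}. Part (2) is the theorem of Rudakov and
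Shafarevich in the form given by Ogus. The period domain is projective, and
$\Lambda_0$ is the lattice of the limit period. The period map identifies
$S_\Lambda$ with the space of periods together with an ample chamber, which is
\'etale over the period domain (\cite[Theorem III$'$]{Ogus2}; see \cite{BL} for
$p=3$). The class $H$ selects a chamber at the limit.

\begin{theorem}\label{good}
Let $X_F$ be a supersingular K3 surface over $F$, let $v$ be a geometrically
primitive Mukai vector with $v^2=2n-2>0$, and let $H$ be a polarization lying on
no wall for $v$. If $p^2\nmid n-1$, then $M_H(v)$ has a smooth projective model
after a finite extension of $F$.
\end{theorem}

\begin{proof}
Take $\Lambda\subset\Lambda_0$ as in Theorem \ref{ogus}. The index is a power of
$p$. So if $v$ were not primitive in $\ZZ\oplus\Lambda_0\oplus\ZZ$, we would
have $v=pw$ and $n-1=p^2(w^2/2)$, contrary to the assumption.

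The hyperplanes orthogonal to the $(-2)$-classes of $\Lambda_0$ are locally
finite in the positive cone. We move $H$ off them inside its chamber for $v$,
which does not change $M_H(v)$, and we take the model $X$ of Theorem \ref{ogus}.
Since $\Lambda\otimes\QQ=\Lambda_0\otimes\QQ$, after another small change $H$ is
still relatively ample and lies on no wall for $v$ on $X_0$. Then $H$ is general
and $v$ is primitive on both fibers. Hence $M=M^s$, and this scheme is smooth
and projective over $O$ by Proposition \ref{mukai}.
\end{proof}

We turn to the opposite case. Let $\kappa$ be finite, let $X\to\Spec O$ be a
smooth projective family of supersingular K3 surfaces, and let $L\in\Pic X$
satisfy the following condition:
\[
 (*)\quad
 \begin{array}{l}
 \text{$L$ is primitive on $X_\eta$, and $L|_{X_0}\cong L_0^{\otimes p}$,}\\
 \text{where $L_0^2>0$ and $|L_0|$ contains an integral curve.}
 \end{array}
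\]
This condition is preserved by finite extensions of $F$. By
\cite[2.6, 3.1, 5.2, 6.1]{SD}, the system $|pL_0|$ has no base points,
$H^1(X_0,L)=0$, and the general member is smooth and connected of genus
$n=L^2/2+1$. Let $B\subset\mathbf P^n_O$ be the open subscheme of smooth curves
in the relative linear system $|L|$, and let $J\to B$ be the relative Jacobian.
Both fibers of $J\to\Spec O$ are smooth and geometrically integral.

Put $v=(0,L,1-n)$. After enlarging $\kappa$, the group $\Pic X$ has finite index
in $\NS(X_0)$, so we can choose a general $H$. Then $M_F$ is smooth and
projective, and $J$ is an open subscheme of $M^s$. A point $y$ of $J$ with values
in a field comes from a line bundle over that field if and only if $\beta(y)=0$.
The next lemma reflects the relation between the index of a curve and this
obstruction, found by Lichtenbaum \cite{Lichtenbaum}. We give a direct proof.

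\begin{lemma}\label{point}
Assume $(*)$. If $\kappa$ is large enough, there is a point $y\in J(F)$ with
$\beta(y)\neq0$.
\end{lemma}

\begin{proof}
Let $\phi$ be the Frobenius automorphism of $\bar\kappa/\kappa$. The class of
$L_0$ is $\phi$-invariant, so $L_0$ is defined over $\kappa$. For large $\kappa$
there is an integral curve $C_0\in|L_0|$ which is defined over the extension of
degree $p$ of $\kappa$, but not over $\kappa$. Put $C_i=\phi^iC_0$ for
$i\in\ZZ/p$. Then $\sum C_i$ is a reduced member of $|L|$ defined over $\kappa$.
Lift its equation to a section $f\in H^0(X,L)$.

We will replace $f$ by $f+tg$ so that its zero scheme is regular. This can fail
only at the singular points $x$ of $\sum C_i$, of which there are fewer than
$n+p$, and at each of them it excludes at most one value of $g(x)$. As $|L|$ has
no base points and $\kappa$ is large, a suitable $g$ exists. Adding a general
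multiple of $t^2$, we also make the generic fiber smooth. We obtain a regular
relative curve $\cC\subset X$ with special fiber $\sum C_i$ and with generic
fiber $C\in B(F)$. Put $\bar\cC=\cC\otimes_O\bar\kappa[[t]]$.

We construct a line bundle $\cN$ of total degree zero on $\bar\cC$ such that
\[
 (\dag)\qquad\phi\cN\cong\cN(C_0).
\]
The bundle $\cO(C_0)$ has degree $L_0^2$ on $C_i$ for $i\neq0$, and degree
$-(p-1)L_0^2$ on $C_0$. Using sections through smooth points of the special
fiber, choose $\cN_1$ of degree $(\frac{p-1}{2}-i)L_0^2$ on $C_i$ for
$0\leq i\leq p-1$. Its total degree is zero, and
$\cN_1(C_0)\otimes(\phi\cN_1)^{-1}$ has degree zero on every $C_i$. The line
bundles on $\bar\cC\otimes O/(t^N)$ with this last property are the
$\bar\kappa$-points of a smooth connected algebraic group over $\kappa$
\cite[8.4, 9.2]{BLR}. By Lang's theorem, $\phi-1$ is surjective on this group,
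with finite fibers. So it is surjective on the inverse limit over $N$. By
Grothendieck's existence theorem we can correct $\cN_1$ to a bundle $\cN$
satisfying $(\dag)$.

The restriction of $\cN$ to the generic fiber is $\phi$-invariant, so it defines
a point $y\in\Pic^0_C(F)\subset J(F)$. Suppose that $\beta(y)=0$. Then $y$ comes
from a line bundle on $C$, which extends to a line bundle $\cN'$ on the regular
scheme $\cC$. We have $\cN\cong\cN'(V)$ on $\bar\cC$ for some $V=\sum m_iC_i$.
By $(\dag)$ the divisor $C_0+V-\phi V$ is principal. It is supported on the
special fiber, so it is an integral multiple of $\sum C_i$. But the sum of its
coefficients is $1$, which is not divisible by $p$. Thus $\beta(y)\neq0$.
\end{proof}

\begin{theorem}\label{bad}
Assume $(*)$. Then over no finite extension of $F$ is $J_F$ birational to the
generic fiber of a smooth proper algebraic space over the ring of integers. In
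particular $M_F$ does not have potential good reduction.
\end{theorem}

\begin{proof}
Assume the contrary. After renaming the extension, we have a smooth proper
algebraic space $Y$ over $O$ whose generic fiber is birational to $J_F$. Its
special fiber $Y_\kappa$ is geometrically integral. Since $M_F$ is proper, the
rational map $Y_F\dashrightarrow M_F$ is defined at the points of codimension
one. So $\mu$ is a regular form on $Y_F$, and $\beta$ is unramified at these
points. Let $a$ be the integer such that $t^a\mu$ generates $\omega_{Y/O}$ at
the generic point of $Y_\kappa$. Then $t^a\mu$ is a global section of
$\omega_{Y/O}$.

First we show that $a\leq0$. Let $Y'\subset Y$ be an affine open subscheme which
meets $Y_\kappa$ and on which $t^a\mu$ does not vanish. Counting the integral
points of $Y'$, we get
\[
 \vol J(F_{q,e})\geq q^{ea}\,q^{-2n}\,|Y'(\FF_q)|,
\]
and $q^{-2n}|Y'(\FF_q)|$ tends to $1$ as $q\to\infty$. For a smooth curve $C$ of
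genus $n$ over $F_{q,e}$, the obstruction
$\Pic^0_C(F_{q,e})\to\Br(F_{q,e})\cong\QQ/\ZZ$ is a homomorphism. Its image is
killed by $2n-2$, the degree of a canonical divisor, so its kernel has index at
most $2n-2$. The measure induced by $\mu$ on a fiber of $J\to B$ is translation
invariant, because the fiber is an abelian variety. By Fubini's theorem and
Proposition \ref{volume},
\[
 \vol J(F_{q,e})\leq(2n-2)\,C_e\,q^{\dim Q_\kappa}.
\]
Letting $q\to\infty$ gives $ea\leq\dim Q_\kappa$. As $e$ is arbitrary, we have
$a\leq0$.

Next we show that $\beta$ is unramified along $Y_\kappa$, by the argument of
Matsusaka and Mumford \cite{MM}. Let $\xi$ be the generic point of $J_\kappa$.
Since $Y$ is proper, the birational map $J\dashrightarrow Y$ is defined at
$\xi$. The pull-back of $t^a\mu$ is regular at $\xi$, while $\mu$ generates
$\omega_{J/O}$. Hence $a=0$ and the map is \'etale at $\xi$. So $\xi$ goes to the
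generic point of $Y_\kappa$, and the two local rings coincide, being discrete
valuation rings of the same field. As $\beta$ is defined on $J$, it is
unramified at this point.

Thus $\beta$ is unramified at all points of codimension one of $Y$. This remains
true when we enlarge $\kappa$, so we may take $y\in J(F)$ as in Lemma
\ref{point}. The value of $\beta$ is locally constant on $J(F)$. So we may assume
that $y$ lies in a dense open subscheme $U$ common to $J_F$ and $Y_F$. By
properness $y$ extends to a section $\Spec O\to Y$. This section factors through
the spectrum $T$ of the henselian local ring of $Y$ at a $\kappa$-point. The
scheme $T$ is regular, so by purity for the Brauer group \cite{Cesnavicius} the
pull-back of $\beta$ to its function field lies in $\Br(T)=\Br(\kappa)=0$. The
Brauer group of the regular scheme $T\times_YU$ injects into that of its
function field. Hence $\beta$ vanishes on $T\times_YU$, and $\beta(y)=0$. This
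is a contradiction.

Finally, a smooth proper model of $M_F$ would contain, as a connected component,
a model of the closure of $J_F$. So $M_F$ does not have potential good
reduction.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be an odd prime and $n\geq2$. The moduli spaces $M_H(v)$ of dimension
$2n$ on supersingular K3 surfaces over fields $\kappa((t))$ of characteristic
$p$, with $v$ geometrically primitive and $H$ on no wall, all have potential
good reduction if and only if $p^2\nmid n-1$. If $p^2\mid n-1$, there is a pair
$(X,L)$ over some $\FF_q[[t]]$ which satisfies $(*)$ and $L^2=2n-2$.
\end{theorem}

\begin{proof}
By Theorems \ref{good} and \ref{bad}, it suffices to prove the last assertion.
Write $n-1=p^2d$.

Take an isogeny $\psi:E'\to E$ of degree $2$ between supersingular elliptic
curves over $\bar\FF_p$. The Kummer surface $X_0$ of $E\times E'$ is
supersingular of Artin invariant $1$ \cite{Ogus1}. Let $f$ and $f'$ be the fiber
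classes of its elliptic fibrations over $E/\pm1$ and $E'/\pm1$. Let $\Sigma$ and
$\Gamma$ be the smooth rational curves coming from $E\times\{0\}$ and from the
graph of $\psi$. Then
\[
 f\cdot f'=2,\qquad\Sigma\cdot f=1,\qquad\Gamma\cdot f=2,\qquad\Gamma\cdot f'=1.
\]
We put
\[
 L_0=\begin{cases}
 \Gamma+kf&\text{if $d=2k-1$,}\\
 f'+kf&\text{if $d=2k$.}
 \end{cases}
\]
In both cases $L_0$ is nef, $L_0^2=2d$ and $L_0\cdot f=2$. Moreover $L_0$ has the
odd degree $2k+1$ on $f'$ in the first case and on $\Gamma$ in the second. So
$L_0$ is primitive.

If $|L_0|$ had a fixed component, there would be an integral curve $C$ of
arithmetic genus one with $L_0\cdot C=1$ \cite[2.7]{SD}. Since $L_0-f$ is
effective and $C$ is nef, we would have $C\cdot f\leq1$. If $C\cdot f=0$, then
$C$ is a fiber and $L_0\cdot C=2$. If $C\cdot f=1$, then $C$ is isomorphic to
$\mathbf P^1$. Both are impossible. So $|L_0|$ has no fixed component, and it
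contains an integral curve \cite[2.6]{SD}.

Put $\Lambda_0=\NS(X_0)$ and
\[
 \Lambda=\{x\in\Lambda_0\mid x\cdot f\equiv0\pmod p\}.
\]
The classes $f$ and $\Sigma+f$ span a hyperbolic plane, and $\Lambda$ is the
orthogonal sum of $\ZZ f+\ZZ p(\Sigma+f)$ and the orthogonal complement of this
plane. So $\Lambda$ is a K3 lattice of Artin invariant $2$, of index $p$ in
$\Lambda_0$. By Theorem \ref{ogus}, $S_\Lambda$ is a smooth curve. Its complete
local ring at the point given by $X_0$ is of the form $O=\kappa[[t]]$ with
$\kappa$ finite. Let $X\to\Spec O$ be the universal family. As $\Br(O)=0$, the
classes of $\Lambda$ are represented by line bundles on $X$. One of them is
ample on $X_0$, so $X$ is projective.

The lattice $\NS(X_\eta)$ lies between $\Lambda$ and $\Lambda_0$. It is not
$\Lambda_0$, because $S_{\Lambda_0}$ has dimension zero. So it is $\Lambda$.
Since $p$ is odd and $L_0\cdot f=2$, we have $\Lambda\cap\QQ L_0=\ZZ pL_0$.
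Hence $L=pL_0$ is primitive on $X_\eta$. It satisfies $(*)$, and
$L^2=2p^2d=2n-2$.
\end{proof}

\begin{remark}
The degenerating varieties are specializations of ordinary complex
hyperk\"ahler manifolds. Indeed $(X_\eta,H,L)$ lifts to characteristic zero
\cite[Proposition A.1]{LO}, and the relative moduli space over the lifting is
smooth and projective for the same reason as in Proposition \ref{mukai}. Its
generic fiber is of $K3^{[n]}$-type (\cite{Yoshioka1}, \cite{Yoshioka2}). In
particular $M_F$ is geometrically integral and birational to $J_F$. So by
Theorem \ref{bad} no smooth proper variety birational to $M_F$ has potential
good reduction. The smallest example has dimension $2p^2+2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} A.~Aizenbud and N.~Avni,
Representation growth and rational singularities of the moduli space of local
systems, Invent. Math. 204 (2016).

\bibitem{Batyrev} V.~Batyrev,
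Birational Calabi--Yau $n$-folds have equal Betti numbers, in: New trends in
algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
N\'eron models, Springer, 1990.

\bibitem{BL} D.~Bragg and M.~Lieblich,
Twistor spaces for supersingular K3 surfaces, arXiv:1804.07282.

\bibitem{Budur} N.~Budur,
Rational singularities, quiver moment maps, and representations of surface
groups, Int. Math. Res. Not. (2021).

\bibitem{COW} F.~Carocci, G.~Orecchia and D.~Wyss,
BPS invariants from $p$-adic integrals, Compos. Math. 160 (2024).

\bibitem{Cesnavicius} K.~\v{C}esnavi\v{c}ius,
Purity for the Brauer group, Duke Math. J. 168 (2019).

\bibitem{FHL} L.~Fu, X.~Huang and Z.~Li,
Supersingular Tate conjecture for irreducible symplectic varieties of known
types: I, arXiv:2609.38801.

\bibitem{FL} L.~Fu and Z.~Li,
Supersingular irreducible symplectic varieties, arXiv:1808.05851.

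\bibitem{GWZ} M.~Groechenig, D.~Wyss and P.~Ziegler,
Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration,
Invent. Math. 221 (2020).

\bibitem{HL} D.~Huybrechts and M.~Lehn,
The geometry of moduli spaces of sheaves, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{HT} D.~Huybrechts and R.~P.~Thomas,
Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer
classes, Math. Ann. 346 (2010).

\bibitem{Inaba} M.~Inaba,
Smoothness of the moduli space of complexes of coherent sheaves on an abelian or
a projective K3 surface, Adv. Math. 227 (2011).

\bibitem{KLS} D.~Kaledin, M.~Lehn and Ch.~Sorger,
Singular symplectic moduli spaces, Invent. Math. 164 (2006).

\bibitem{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin,
Remarks on degenerations of hyper-K\"ahler manifolds,
Ann. Inst. Fourier 68 (2018).

\bibitem{Langer} A.~Langer,
Moduli spaces of sheaves in mixed characteristic, Duke Math. J. 124 (2004).

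\bibitem{Lichtenbaum} S.~Lichtenbaum,
Duality theorems for curves over $p$-adic fields, Invent. Math. 7 (1969).

\bibitem{LO} M.~Lieblich and M.~Olsson,
Fourier--Mukai partners of K3 surfaces in positive characteristic,
Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{MM} T.~Matsusaka and D.~Mumford,
Two fundamental theorems on deformations of polarized varieties,
Amer. J. Math. 86 (1964).

\bibitem{Mukai} S.~Mukai,
Symplectic structure of the moduli space of sheaves on an abelian or K3 surface,
Invent. Math. 77 (1984).

\bibitem{Namikawa} Y.~Namikawa,
On deformations of $\mathbf Q$-factorial symplectic varieties,
J. Reine Angew. Math. 599 (2006).

\bibitem{Ogus1} A.~Ogus,
Supersingular K3 crystals, Ast\'erisque 64 (1979).

\bibitem{Ogus2} A.~Ogus,
A crystalline Torelli theorem for supersingular K3 surfaces, in: Arithmetic and
geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem{RS} A.~N.~Rudakov and I.~R.~Shafarevich,
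On the degeneration of K3 surfaces over fields of finite characteristic,
Math. USSR Izv. 18 (1982).

\bibitem{SD} B.~Saint-Donat,
Projective models of K-3 surfaces, Amer. J. Math. 96 (1974).

\bibitem{Serre} J.-P.~Serre,
Quelques applications du th\'eor\`eme de densit\'e de Chebotarev,
Publ. Math. IH\'ES 54 (1981).

\bibitem{Wyss} D.~Wyss,
Motivic and $p$-adic localization phenomena, thesis, EPFL, 2017.

\bibitem{Yang} Z.~Yang,
On irreducible symplectic varieties of $K3^{[n]}$-type in positive
characteristic, arXiv:1911.05653.

\bibitem{Yoshioka1} K.~Yoshioka,
Moduli spaces of stable sheaves on abelian surfaces, Math. Ann. 321 (2001).

\bibitem{Yoshioka2} K.~Yoshioka,
Stability and the Fourier--Mukai transform II, Compos. Math. 145 (2009).

\end{thebibliography}

\end{document}
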